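\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Rt}{\mathfrak{R}}
\newcommand{\D}{\mathcal{D}_{\R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\frac12}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The fixed point formula for loop group actions]
{A short proof of the fixed point formula for loop group actions}
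\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alekseev--Meinrenken--Woodward formula for
the indices of symplectic quotients of a Hamiltonian loop group manifold.
A partition of unity proves the formula asymptotically in the level, and
quasi-polynomiality makes it exact.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of a theorem of Alekseev,
Meinrenken and Woodward \cite{AMW}, the loop group version of
``quantization commutes with reduction''. Let $\wh M$ be a Hamiltonian
$LG$-manifold with proper moment map, pre-quantized by a line bundle $L$.
Its symplectic quotients $\wh M_\mu$ are compact, and so is the
$G$-manifold $M=\wh M/\Omega G$. The theorem (Theorem \ref{main} below)
evaluates the character $\sum_\mu\chi(\wh M_\mu)\chi_\mu$, at certain
elements $t$ of finite order, as an integral over the fixed point set
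$M^t$. Locally $\wh M$ is described by finite dimensional cross-sections,
to which the theory for compact groups applies. The difficulty lies in
passing from local to global, since an index cannot be multiplied by a
cut-off function.

Asymptotically, however, it can. Replace $L$ by $L^n$, and weight the terms
of the Weyl numerator by a test function $f$ of the rescaled exponent. Up to
an error $O(1/n)$, the weighted sum is an integral over the part of the
fixed point set lying over the support of $f$. This assertion is linear in
$f$, so it can be checked in a single cross-section, where it is the Fourier
transform of the equivariant index theorem. It follows that the two sides of
the formula differ by $O(1/n)$ along an arithmetic progression starting at
$n=1$. Both sides are quasi-polynomial in $n$, so they agree along the whole
progression.

The proof in \cite{AMW} decomposes $M$ by symplectic cutting along two
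polyhedral subdivisions of the alcove. It then needs a refined gluing
formula, which is obtained by localizing to the torus fixed points of all
the cut orbifolds and cancelling their contributions. Meinrenken \cite{Me12}
later interpreted the fixed point side in twisted $K$-homology. A second
proof goes through a norm-square localization formula and an inequality for
affine root systems. It is due to Loizides--Song \cite{LS1,LS2} in analytic
form and to Loizides--Meinrenken \cite{Lo17,LM} in combinatorial form, and
it yields further information that we do not recover. Our argument needs no
gluing formula, no Dirac operator on a non-compact space, and no norm-square
localization. Its finite dimensional inputs are those of \cite{AMW}, namely
the theorem of Meinrenken--Sjamaar \cite{MS} and the index theorem for
orbifolds, together with a corollary stated in \cite{MS}. Cutting serves
only to compactify one cross-section at a time, and no contribution of the
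cut locus is ever computed.

The two devices that we combine are known. The expansion of multiplicities
against a test function is due to Vergne \cite{Ve17} and Paradan--Vergne
\cite{PV}. Quasi-polynomiality was used to turn asymptotic statements into
exact ones by Meinrenken \cite{Me96}, and later in \cite{Lo19}, which builds
on \cite{SV}. The closest arguments are the proofs of functoriality of formal
quantization in \cite{PV,LPV}, which use both devices. The affine Weyl
numerator of $\wh M$ appears in \cite{LS1}. What seems to be new is the use
of these ideas to glue cross-sections by a partition of unity.

Section \ref{sec:finite} states the finite dimensional results that we use,
and Section \ref{sec:loop} reviews loop group actions and their
cross-sections. The theorem is stated, and its terms are defined, in Section
\ref{sec:statement}. The proof occupies Section \ref{sec:proof}.

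\vskip.3in
\begin{center}{\bf Notation}\end{center}
\vskip.1in

The group $G=G_1\times\dots\times G_r$ is compact, connected and simply
connected, with simple factors $G_j$ and dual Coxeter numbers
$c=(c_1,\dots,c_r)$. Fix a maximal torus $T=\ft/\Lambda$, with roots
$\Rt\subset\Lambda^*$, positive roots $\Rt_+$, their half-sum $\rho$, Weyl
group $W$, and closed fundamental alcove $\Alc\subset\ft$. For $s=e^X\in T$
and $\mu\in\Lambda^*$ put $s^\mu=e^{2\pi i\la\mu,X\ra}$. The irreducible
characters are denoted $\chi_\mu$, and
$$J(e^X)=\sum_{w\in W}\det(w)\,e^{2\pi i\la w\rho,X\ra}
=\prod_{\alpha\in\Rt_+}2i\sin\pi\alpha(X).$$
For $w\in\Waff=W\ltimes\Lambda$, the sign $\det(w)=(-1)^{\mathrm{length}(w)}$
is the determinant of its linear part.

For $l\in\Z_{>0}^r$ let $B_l$ be the inner product that is $l_j$ times the
basic one on $\g_j$. It defines $B_l^\flat:\ft\to\ft^*$, with inverse
$B_l^\sharp$. We put
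$$\Lambda^*_l=\Lambda^*\cap B_l^\flat(\Alc),\qquad
T_l=B_l^\sharp(\Lambda^*)/\Lambda,\qquad
w\cdot_l\mu=B_l^\flat\,w\,B_l^\sharp\mu\quad(w\in\Waff).$$
Thus $s\in T_l$ if and only if $s^{B_l^\flat\eta}=1$ for all
$\eta\in\Lambda$. The map $\lambda\mapsto B^\sharp_{l+c}(\lambda+\rho)$ is a
bijection from $\Lambda^*_l$ onto the set of points of
$B^\sharp_{l+c}(\Lambda^*)$ in the interior of $\Alc$.

\section{$\Spin_c$-quantization in finite dimensions}\label{sec:finite}

In this section $H$ is a compact connected Lie group, and $Z$ is a compact
Hamiltonian $H$-orbifold with pre-quantum orbifold line bundle $L$. We write
$K_Z$ for the canonical bundle of an invariant compatible almost complex
structure, and $\chi(Z,L^n)\in R(H)$ for the index of the $\Spin_c$-Dirac
operator twisted by $L^n$.

\subsection{Multiplicities}
For $n\ge1$ and a weight $\mu$, let $m^Z_n(\mu)$ be the index of the
symplectic quotient at $\mu/n$, with coefficients in the bundle induced by
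$L^n\otimes\C_{-\mu}$. For singular quotients it is defined by partial
desingularization \cite[Section 2.2]{MS}. It depends only on a neighborhood
of the level set in a symplectic cross-section. A function on a lattice is
\emph{quasi-polynomial} if it is polynomial on each coset of some sublattice
of finite index.

\begin{theorem}[{\cite[Corollaries 2.11 and 2.12]{MS}}]\label{qr}
\mbox{}
\begin{enumerate}
\item[(a)] $\chi(Z,L^n)=\sum_\mu m^Z_n(\mu)\chi_\mu$, summed over the
dominant weights of $H$.
\item[(b)] There is a finite arrangement of rational affine hyperplanes such
that, for each of its relatively open cells $P$ in the positive chamber,
$(n,\mu)\mapsto m^Z_n(\mu)$ agrees with a quasi-polynomial on
$\{n\ge1,\ \mu\in nP\}$.
\end{enumerate}
\end{theorem}

In \cite{MS}, part (b) is stated for the closed cones over the chambers of
generic values in the moment polytope. These chambers are rational by
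Kostant's formula, and any arrangement that cuts them out will do. We shall
combine (b) with the following standard form of Ehrhart's theorem.

\begin{lemma}\label{ehrhart}
If $P$ is a bounded, relatively open rational polytope and $h(n,\mu)$ is a
quasi-polynomial, then the sum of $h(n,\mu)$ over the lattice points
$\mu\in nP$ is a quasi-polynomial function of $n\ge1$.
\end{lemma}

\begin{proof}
Triangulating, we may assume that $P$ is a simplex. Choose generators $e_i$
of the cone over $\{1\}\times P$ in the period lattice of $h$, and let $n_i$
be their first coordinates. The lattice points of the relatively open cone
are uniquely of the form $b+\sum j_ie_i$, with $j_i\in\Z_{\ge0}$ and $b$ a
lattice point of $\sum(0,1]e_i$. Hence $\sum h(n,\mu)z^n$ is a finite linear
combination of series $z^{n_0}\prod_i\sum_{j\ge0}j^{a_i}z^{jn_i}$ with
$n_0\le\sum n_i$. These are rational functions of degree $\le0$ with poles at
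roots of unity, so their coefficients are quasi-polynomial for $n\ge1$.
\end{proof}

\subsection{Equivariant index theorem}
Suppose that $T\subset H$, and let $t\in T$. Let $N$ be the fixed point
orbifold of $t$ in the sense of \cite{Ve96}. It is a compact symplectic
orbifold, immersed onto $Z^t$ with normal bundle $\nu_N$, and it carries a
locally constant multiplicity $d_N$. Over the open set where $Z$ is a
manifold, $N$ is the usual fixed point manifold and $d_N=1$.

Let $\tau$ be the eigenvalue of $t$ on $L|_N$. If $e^{i\phi_j}$,
$0<\phi_j<2\pi$, are the eigenvalues of $t$ on the complex bundle $\nu_N$,
put $\kappa_Z^{-1/2}=\prod_je^{i\phi_j/2}$. Equivariant Chern forms are
normalized so that $c_1(L,X)=\om+2\pi i\la\Phi_Z,X\ra$ for $X\in\ft$, where
$\om$ and $\Phi_Z$ are the symplectic form and the moment map. Let $E$ be a
real vector bundle of even rank on which $t$ acts by an automorphism $A$
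without eigenvalue $1$, and let $R_E(X)$ be the equivariant curvature of an
invariant Euclidean connection, normalized in the same way. Put
$$\D(E,t,X)=i^{\operatorname{rank}(E)/2}\,
{\det}_\R^{1/2}\big(1-A^{-1}e^{-R_E(X)}\big),$$
where the square root has positive $0$-form part at $X=0$. This form is
multiplicative in $E$. We omit $X$ from the notation when $X=0$.

\begin{theorem}[{\cite{Ve96}; see \cite[Chapter 8]{BGV} for manifolds}]
\label{index}
For $X$ near $0$,
$$\chi(Z,L^n)(te^X)=\int_N\frac{\tau^n\kappa_Z^{-1/2}}{d_N}\;
e^{nc_1(L,X)+\hh c_1(K_Z^{-1},X)}\,\frac{\wh A(N,X)}{\D(\nu_N,t,X)}.$$
\end{theorem}

By Chern--Weil theory, any invariant metrics and connections may be used
here. The formula holds on a ball independent of $n$, since both sides are
analytic on any ball on which the last fraction is. Covering $T$ by finitely
many such balls, we see that
\begin{equation}\label{bound}
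\sup_{s\in T}|\chi(Z,L^n)(s)|=O(n^{\dim Z/2}).
\end{equation}

\subsection{Compact models}
The following is a direct application of symplectic cutting. The details
are in Appendix \ref{app}.

\begin{proposition}\label{model}
Let $Y$ be a pre-quantized Hamiltonian $H$-manifold, whose moment map is
proper as a map into an invariant open neighborhood of an $H$-fixed point
$x\in\h^*$. Then there is a compact pre-quantized Hamiltonian $H$-orbifold
$Z$, with moment image contained in that of $Y$, which is isomorphic to $Y$
over some invariant neighborhood of $x$.
\end{proposition}

\section{Review of loop group actions}\label{sec:loop}

\subsection{Hamiltonian loop group actions}
References for this subsection are \cite{PS,MW1,AMM}. The loop group $LG$,
of a fixed Sobolev class, acts on $\Omega^1(S^1,\g)$ by gauge
transformations. We regard $\ft$ as a space of constant connections, and
$\Lambda$ as a subgroup of $LG$ that commutes with $T$ and acts on $\ft$ by
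translations. The holonomy $\Hol:\Omega^1(S^1,\g)\to G$ is a principal bundle
for the based loop group $\Omega G$, and $\Hol(x)=e^x$ for $x\in\ft$.

A \emph{level $l$ line bundle} $E$ is an equivariant line bundle for the
central extension of $LG$ defined by $B_l$, with the central circle acting
by scalar multiplication. The extension splits canonically over $G$, so $T$
acts on $E$. In the coadjoint action of the extension, $\eta\in\Lambda$
translates weights by $B_l^\flat\eta$. Accordingly, a lift of $\eta$ gives a
$T$-equivariant isomorphism
\begin{equation}\label{shift}
E\otimes\C_{B_l^\flat\eta}\cong\eta^*E.
\end{equation}

Fix $k\in\Z^r_{>0}$. Let $\wh{LG}$ be the level $k$ extension, and use $B_k$
to identify $L\g^*$ with $\Omega^1(S^1,\g)$. From now on
$(\wh M,\wh\om,\wh\Phi)$ is a Hamiltonian $LG$-manifold with proper moment
map $\wh\Phi:\wh M\to\Omega^1(S^1,\g)$ and a level $k$ pre-quantum line
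bundle $L$. The \emph{holonomy manifold} $M=\wh M/\Omega G$ is a compact
$G$-manifold. The moment map descends to an equivariant map $\Phi:M\to G$,
and $\wh M\to M$ is the pull-back of the bundle $\Hol$ under $\Phi$.

\subsection{Cross-sections}\label{cross}
Let $x\in\ft$. Its stabilizer $LG_x$ is isomorphic, by evaluation, to the
centralizer $G_x$ of $e^x$. This group is compact and connected, its roots are
$\Rt_x=\{\alpha\in\Rt\,|\,\alpha(x)\in\Z\}$, and its Weyl group is the
stabilizer $W_x$ of $x$ in $\Waff$. Let $U_x\subset\ft$ be a small open ball
centered at $x$, meeting no wall of an alcove that does not contain $x$. By
the cross-section theorem \cite[Section 4.2]{MW1},
$$Y_x=\wh\Phi^{-1}(LG_x\cdot U_x)$$
is a finite dimensional Hamiltonian $\wh{LG}_x$-manifold, pre-quantized by
$L$. Its moment map lies in the level one hyperplane. The holonomy maps
$LG_x\cdot U_x$ diffeomorphically onto a slice at $e^x$ for the conjugation
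action. Hence $G\times_{G_x}Y_x$ is an open subset of $M$, and
\begin{equation}\label{split}
TM|_{Y_x}\cong TY_x\oplus\g/\g_x .
\end{equation}
Apply Proposition \ref{model} to $Y_x$, and shrink $U_x$. We obtain a compact
pre-quantized Hamiltonian $\wh{LG}_x$-orbifold $Z_x$ that agrees with $Y_x$
over $LG_x\cdot U_x$.

For $n\ge1$ and $\mu\in\Lambda^*$, let $m_n(\mu)$ be the index of the quotient
of $\wh M$ at $B_{nk}^\sharp\mu$, with coefficients in the bundle induced by
$L^n\otimes\C_{-(\mu,n)}$. As in \cite{MW1,AMW}, it is defined in a
cross-section, by partial desingularization if necessary. In particular
$m_1(\mu)=\chi(\wh M_\mu)$. Write $m_n^x(\mu)$ for the corresponding number for
$Z_x$. Then $m_n$ is $\Waff$-invariant and $m_n^x$ is $W_x$-invariant for the
level $nk$ action, and
\begin{equation}\label{agree}
m_n(\mu)=m^x_n(\mu)\qquad\text{if }B_{nk}^\sharp\mu\in U_x.
\end{equation}

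\subsection{Local Weyl denominators}
The elements $w\in\Waff$ with $x\in w\Alc$ form a coset of $W_x$. Each of them
determines a Weyl chamber $C_x(w)$ for $LG_x$, namely the closed cone with
vertex $x$ spanned by $w\Alc$. Fix one such $w$. Let $\Rt_{x,+}$ be the
positive roots for its chamber and $\rho_x$ their half-sum, and put
\begin{gather*}
\delta_x=w\cdot_c\rho-\rho_x,\qquad
\eps_x=\det(w)\,(-1)^{\#(\Rt_{x,+}\setminus\Rt_+)},\\
J_x(s)=\sum_{w':\ x\in w'\Alc}\det(w')\,s^{w'\cdot_c\rho}.
\end{gather*}

\begin{lemma}\label{weyl}
Neither $\delta_x$ nor $\eps_x$ depends on $w$. For $X\in\ft$ and $s\in T$,
\begin{align}
J_x(e^X)&=\eps_x\,e^{2\pi i\la\delta_x,X\ra}
\prod_{\alpha\in\Rt_x\cap\Rt_+}2i\sin\pi\alpha(X),\label{den}\\
J_x(s)\,\chi(Z_x,L^n)(s)&=\sum_{w':\ x\in w'\Alc}\
\sum_{B_{nk}^\sharp\mu\in C_x(w')}
\det(w')\,m^x_n(\mu)\,s^{\mu+w'\cdot_c\rho}.\label{num}
\end{align}
\end{lemma}

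\begin{proof}
By the definitions of $\rho$ and $c$, the level $c$ reflection in a wall of
$\Alc$ subtracts from $\rho$ the root that is the inward normal of that wall.
So the reflection in a wall of $w\Alc$ through $x$ subtracts from
$w\cdot_c\rho$ a simple root of $\Rt_{x,+}$. Its linear part subtracts the same
root from $\rho_x$. Hence $W_x$ fixes $\delta_x$ at level $c$, and
$$uw\cdot_c\rho=\delta_x+u\rho_x\qquad(u\in W_x),$$
with $u$ acting linearly on $\rho_x$. This shows that $\delta_x$ is independent
of $w$. Now \eqref{den} is the Weyl denominator formula for $G_x$, and it shows
that $\eps_x$ is independent of $w$. Equation \eqref{num} is Theorem
\ref{qr}(a) combined with the Weyl character formula for $\wh{LG}_x$, whose
Weyl group acts on the weights $(\mu,n)$ by the level $nk$ action.
\end{proof}

The \emph{anti-canonical bundle} $K^{-1}\to\wh M$ of \cite{MW2} is a level $2c$
line bundle, with $T$-equivariant isomorphisms
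\begin{equation}\label{can}
K^{-1}|_{Y_x}\cong K_{Y_x}^{-1}\otimes\C_{2\delta_x}.
\end{equation}
For $x\in\Alc$ this is its defining property, and the general case follows by
applying $\Waff$.

\section{The fixed point formula}\label{sec:statement}

\subsection{Statement}
For $\lambda\in\Lambda^*_k$ put
$t_\lambda=\exp B^\sharp_{k+c}(\lambda+\rho)\in T_{k+c}$.

\begin{theorem}[{\cite[Theorem 4.3]{AMW}}]\label{main}
Let $\wh M$ be a Hamiltonian $LG$-manifold with proper moment map,
pre-quantized at level $k$. For every $\mu\in\Lambda^*_k$,
$$\chi(\wh M_\mu)=\frac1{\#T_{k+c}}\sum_{\lambda\in\Lambda^*_k}
\chi_\mu(t_\lambda)^*\,|J(t_\lambda)|^2\sum_{F\subseteq M^{t_\lambda}}
\zeta_F(t_\lambda)^{1/2}\int_F
\frac{\wh A(F)\,e^{\hh c_1(\cL_F)}}{\D(\nu_F,t_\lambda)}.$$
\end{theorem}

Here $F$ runs over the components of the fixed point set, and $\nu_F$ is the
normal bundle of $F$ in $M$. No regularity assumption is made on $\mu$. We now
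recall the remaining definitions from \cite[Section 4.3]{AMW}, and verify that
they make sense.

\subsection{The fixed point contributions}\label{contrib}
Fix $\lambda$, and write $t=t_\lambda=e^v$ with
$v=B^\sharp_{k+c}(\lambda+\rho)$. Then $0<\alpha(v)<1$ for all
$\alpha\in\Rt_+$. The centralizer of $t$ is $T$, so $\Phi(M^t)\subset T$. Since
$\wh M$ is the pull-back of $\Hol$,
$$\wt M^t:=\wh M^t\cap\wh\Phi^{-1}(\ft)=M^t\times_T\ft$$
is a principal $\Lambda$-covering of $M^t$. Its open subset over $U_x$ is the
symplectic manifold $Y_x^t$. Hence $\wh\om$ induces symplectic forms on
$\wt M^t$ and $M^t$. We denote both by $\om$, and use them to define
orientations. Let $\nu$ be the normal bundle of $M^t$ in $M$. By
\eqref{split}, its pull-back to $Y_x^t$ is the sum of $\g/\g_x$ and the normal
bundle of $Y_x^t$ in $Y_x$.

The group generated by $T$ and the lifts of $\Lambda$ acts properly on
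$\wt M^t$. We may therefore choose an invariant Hermitian connection on
$K^{-1}|_{\wt M^t}$. Write
$$\tfrac12c_1(K^{-1},X)=\om'+2\pi i\la\phi',X\ra.$$
The form $\om'$ descends to $M^t$, and by \eqref{shift},
\begin{equation}\label{phi}
\eta^*\phi'=\phi'+B_c^\flat\eta\qquad(\eta\in\Lambda).
\end{equation}
The bundle $\cL_F$ of \cite{AMW} is the quotient by $\Lambda$ of
$L^2\otimes K^{-1}$, restricted to the part of $\wt M^t$ over $F$. It enters
the theorem only through its real Chern class
$$\tfrac12c_1(\cL_F)=[\om+\om'].$$

Finally, let $\tau$ be the eigenvalue of $t$ on $L|_{\wt M^t}$, and put
\begin{equation}\label{zeta}
\zeta^{1/2}=\tau\,\eps_x\,e^{2\pi i\la\delta_x,v\ra}\,\kappa_{Y_x}^{-1/2}
\qquad\text{on }Y^t_x.
\end{equation}
This is the square root chosen in \cite{AMW}. Indeed, for $x\in w\sigma$ with
$\sigma$ an open face of $\Alc$, our $Y_x$ is an open subset of their
$Y_{w\sigma}$, while $\delta_x$ and $\eps_x$ are their $w(\rho-\rho_\sigma)$
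and $(-1)^{\eps(w,\sigma)+l(w)}$. The next lemma is also theirs, and we include
the proof.

\begin{lemma}\label{root}
Formula \eqref{zeta} defines a locally constant function on $M^t$.
\end{lemma}

\begin{proof}
Consider a point of $Y_x^t$ over $y\in U_x$, and use the same alcove
$w\Alc\ni y$ to define positive roots at $x$ and at $y$. At this point $Y_y$ is
a cross-section in $Y_x$. Its symplectic normal space is $\g_x/\g_y$, with
complex weights $\Rt_{x,+}\setminus\Rt_{y,+}$. A weight $\alpha$ contributes
to $\kappa^{-1/2}_{Y_x}$ the factor $e^{\pi i\alpha(v)}$ if $\alpha\in\Rt_+$,
and $-e^{\pi i\alpha(v)}$ otherwise. Thus
$$\kappa_{Y_x}^{-1/2}=\eps_x\eps_y\,e^{2\pi i\la\rho_x-\rho_y,v\ra}\,
\kappa_{Y_y}^{-1/2}.$$
Since $\rho_x-\rho_y=\delta_y-\delta_x$, the definitions at $x$ and $y$ agree.
Translation by $\eta\in\Lambda$ preserves $\eps_x$ and $\kappa_{Y_x}^{-1/2}$,
adds $B_c^\flat\eta$ to $\delta_x$, and by \eqref{shift} multiplies $\tau$ by
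$t^{B_k^\flat\eta}$. It therefore multiplies $\zeta^{1/2}$ by
$t^{B^\flat_{k+c}\eta}=1$.
\end{proof}

The value of this function on $F$ is $\zeta_F(t)^{1/2}$.

\section{Proof of the fixed point formula}\label{sec:proof}

We keep $t=t_\lambda=e^v$ fixed, and define for $n\ge1$
$$S(n)=\sum_{\mu\in\Lambda^*_{nk}}m_n(\mu)\chi_\mu(t),\qquad
I(n)=\int_{M^t}\zeta^{1/2}e^{n\om+\om'}\frac{\wh A(M^t)}{\D(\nu,t)}.$$
Our goal is the equality $S(1)=I(1)$.

\subsection{Quasi-polynomiality}
The function $I(n)$ is clearly a polynomial.

\begin{lemma}\label{qp}
$S(n)$ is a quasi-polynomial function of $n\ge1$.
\end{lemma}

\begin{proof}
Cover $\Alc$ by finitely many balls $U_x$ with $x\in\Alc$. Choose a rational
hyperplane arrangement that contains the walls of $\Alc$, refines the
arrangements of Theorem \ref{qr}(b) for these $Z_x$, and is so fine that each
cell $P\subset\Alc$ lies in one of the balls. By \eqref{agree}, $m_n(\mu)$ is
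quasi-polynomial on $\{n\ge1,\ \mu\in nB_k^\flat P\}$. The function
$\chi_\mu(t)=J(t)^{-1}\sum_{w\in W}\det(w)\,t^{w(\mu+\rho)}$ is periodic in
$\mu$, because $t$ has finite order. Now apply Lemma \ref{ehrhart} to each
cell.
\end{proof}

\subsection{An asymptotic formula}
Let $p$ be the order of $t$. From now on we assume $n\equiv1 \pmod p$, and we
put $\ell=nk+c$. Then $\tau^n=\tau$ on $\wt M^t$, and $t\in T_\ell$, since
$t^{B_\ell^\flat\eta}=t^{B_{k+c}^\flat\eta}(t^{n-1})^{B_k^\flat\eta}=1$ for
$\eta\in\Lambda$. Consider the formal Fourier series
\begin{equation}\label{theta}
\begin{split}
\Theta_n(s)&=\sum_{\mu\in\Lambda^*_{nk}}m_n(\mu)\sum_{w\in\Waff}
\det(w)\,s^{w\cdot_\ell(\mu+\rho)}\\
&=\sum_{w\in\Waff}\ \sum_{B_{nk}^\sharp\mu\in w\Alc}
\det(w)\,m_n(\mu)\,s^{\mu+w\cdot_c\rho}.
\end{split}
\end{equation}
We pair a series $\Theta=\sum_{\beta\in\Lambda^*}b_\beta s^\beta$ with a test
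function $f\in C_c^\infty(\ft)$ by
$$\la\Theta,f\ra=\sum_\beta b_\beta\,t^\beta f(B_\ell^\sharp\beta).$$

On the geometric side, define a map $\psi_n:\wt M^t\to\ft$ by
\begin{equation}\label{psi}
\psi_n=B_\ell^\sharp(B_{nk}^\flat\wh\Phi+\phi')
=\wh\Phi+B_\ell^\sharp(\phi'-B_c^\flat\wh\Phi).
\end{equation}
By \eqref{phi}, the function $\phi'-B_c^\flat\wh\Phi$ descends to the compact
manifold $M^t$. So $\psi_n$ is $\Lambda$-equivariant and proper, and it
converges uniformly to $\wh\Phi$. Choose $T$-invariant Euclidean connections on
$TM^t$ and $\nu$. Put $q=\dim M$, and let $a(X)$ be the Taylor polynomial of
degree $q$, at $X=0$, of
$$\mathcal A(X)=J(te^X)\,\frac{\wh A(M^t,X)}{\D(\nu,t,X)}.$$
Its coefficients are differential forms on $M^t$. Let $a(\partial_n)$ be the
differential operator on $\ft$, with these forms as coefficients, that
multiplies $e^{2\pi i\la\xi,\,\cdot\,\ra}$ by $a(B_\ell^\sharp\xi)$ for
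$\xi\in\ft^*$.

\begin{proposition}\label{asym}
For every $f\in C_c^\infty(\ft)$, as $n\to\infty$,
\begin{equation}\label{key}
\la\Theta_n,f\ra=\int_{\wt M^t}\zeta^{1/2}e^{n\om+\om'}\,
\big(a(\partial_n)f\big)(\psi_n)+O(1/n).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear in $f$. By a partition of unity, we may assume that $f$
is supported in an open set $V$ whose closure lies in one of the balls $U_x$.
Put $Z=Z_x$ and $\Theta^x_n=J_x\,\chi(Z,L^n)$.

\smallskip
\emph{Step 1: $\la\Theta_n,f\ra=\la\Theta^x_n,f\ra$ for large $n$.}
Compare \eqref{num} with the second line of \eqref{theta}. By \eqref{agree},
the terms with $B_{nk}^\sharp\mu\in U_x$ are the same in the two series. For
any non-zero term of either series,
$$B_\ell^\sharp(\mu+w\cdot_c\rho)-B_{nk}^\sharp\mu
=B_\ell^\sharp B_c^\flat\big(wB_c^\sharp\rho-B_{nk}^\sharp\mu\big)=O(1/n)$$
uniformly. In \eqref{theta} this holds because both points in the last bracket
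lie in $w\Alc$, and in \eqref{num} because $Z$ is compact. So for large $n$
only the common terms contribute to the pairings.

\smallskip
\emph{Step 2: the index theorem for $Z$.}
Let $N$ be the fixed point orbifold of $t$ in $Z$. Since $t$ is regular, the
moment map restricts to a map $\Phi_N:N\to\ft$, and
$\Phi_N^{-1}(U_x)=Y_x^t\subset\wt M^t$. By \eqref{split} and \eqref{can}, the
bundles
$$TN,\qquad \nu_N\oplus\g/\g_x,\qquad K_Z^{-1}\otimes\C_{2\delta_x}$$
over $N$ restrict on $Y^t_x$ to $T\wt M^t$, $\nu$ and $K^{-1}$. Using a cut-off
function, give them invariant metrics and connections that agree over $V$ with
those already chosen. The definitions of $\om'$, $\phi'$, $\psi_n$,
$\mathcal A$ and $a$ then make sense on $N$, and give the same objects over $V$
as before. The locally constant function
$$z_n=d_N^{-1}\,\tau^n\,\eps_x\,e^{2\pi i\la\delta_x,v\ra}\,\kappa_Z^{-1/2}$$
on $N$ satisfies $|z_n|\le1$, and equals $\zeta^{1/2}$ over $V$.

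Since $0<\alpha(v)<1$ for $\alpha\in\Rt_+$, the trivial connection on
$\g/\g_x$ gives
$\D(\g/\g_x,t,X)=\prod_{\alpha\in\Rt_+\setminus\Rt_x}2i\sin\pi\alpha(v+X)$.
So \eqref{den} reads
$$J_x(te^X)=\eps_x\,e^{2\pi i\la\delta_x,v+X\ra}\,
\frac{J(te^X)}{\D(\g/\g_x,t,X)}.$$
Multiply the formula of Theorem \ref{index} by this identity, and change to the
connections just chosen. For $X$ in a ball independent of $n$, we get
\begin{equation}\label{local}
\Theta^x_n(te^X)=\int_Nz_n\,e^{n\om+\om'}\,
e^{2\pi i\la B_\ell^\flat\psi_n,X\ra}\,\mathcal A(X).
\end{equation}

\smallskip
\emph{Step 3: Fourier transform.}
We claim that there is a constant $C$ such that, for all $n$ and \emph{all}
$X\in\ft$,
\begin{equation}\label{est}
\Big|\Theta^x_n(te^X)-\int_Nz_n\,e^{n\om+\om'}\,
e^{2\pi i\la B_\ell^\flat\psi_n,X\ra}\,a(X)\Big|\le C\,n^q\,|X|^{q+1}.
\end{equation}
Note that $\dim Z\le q$, so that $e^{n\om+\om'}=O(n^q)$. On a small ball,
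\eqref{est} follows from \eqref{local} and Taylor's theorem. Outside this ball
each of the two terms satisfies the bound separately, the first by
\eqref{bound} and the second because $a$ has degree at most $q$.

Write $f(y)=\int_{\ft^*}\hat f(\xi)e^{2\pi i\la\xi,y\ra}d\xi$. Since
$\Theta^x_n$ is a finite Fourier series,
$$\la\Theta^x_n,f\ra=\int_{\ft^*}\hat f(\xi)\,
\Theta^x_n\big(t\exp B_\ell^\sharp\xi\big)\,d\xi .$$
Insert \eqref{est} with $X=B_\ell^\sharp\xi$. We have $|X|=O(|\xi|/n)$, and
$\hat f$ is rapidly decreasing. Hence
$$\la\Theta^x_n,f\ra=\int_Nz_n\,e^{n\om+\om'}\,
\big(a(\partial_n)f\big)(\psi_n)+O(1/n).$$
By \eqref{psi}, $\psi_n$ converges uniformly to the moment map, on $N$ as well
as on $\wt M^t$. For large $n$, this integrand and the one in \eqref{key} are
therefore supported over $V$, where they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $f\in C_c^\infty(\ft)$ with
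$$\sum_{\eta\in\Lambda}f(y+\eta)=1\qquad\text{for all }y\in\ft.$$
Since $t\in T_\ell$, the number $t^{w\cdot_\ell(\mu+\rho)}$ depends only on the
linear part of $w$. Summing first over $\Lambda$ in the first line of
\eqref{theta}, we find
$$\la\Theta_n,f\ra=\sum_{\mu\in\Lambda^*_{nk}}m_n(\mu)
\sum_{w\in W}\det(w)\,t^{w(\mu+\rho)}=J(t)\,S(n).$$
On the right hand side of \eqref{key}, the map $\psi_n$ is
$\Lambda$-equivariant, while $\zeta^{1/2}$, $\om$, $\om'$ and the coefficients
of $a$ come from $M^t$. Summing over the sheets of the covering replaces $f$ by
the constant function $1$. Since $a(\partial_n)1=\mathcal A(0)$, the integral
equals $J(t)I(n)$. As $J(t)\ne0$, we conclude that
$$S(n)-I(n)=O(1/n),\qquad n\equiv1\pmod p.$$
By Lemma \ref{qp}, there is a multiple $p'$ of $p$ such that $S(n)-I(n)$ is a
polynomial on $\{n\ge1\,|\,n\equiv1\pmod{p'}\}$. This polynomial tends to zero,
so it vanishes identically. At $n=1$ we obtain
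\begin{equation}\label{char}
\sum_{\mu\in\Lambda^*_k}\chi(\wh M_\mu)\,\chi_\mu(t_\lambda)
=\sum_{F\subseteq M^{t_\lambda}}\zeta_F(t_\lambda)^{1/2}\int_F
\frac{\wh A(F)\,e^{\hh c_1(\cL_F)}}{\D(\nu_F,t_\lambda)}.
\end{equation}

It remains to invert a finite Fourier transform. The weights $w(\mu+\rho)$,
for $w\in W$ and $\mu\in\Lambda^*_k$, are distinct modulo
$B_{k+c}^\flat\Lambda$, because $B_{k+c}^\sharp(\mu+\rho)$ is interior to
$\Alc$. So the functions $J\chi_\mu$ on $T_{k+c}$ are orthogonal, with squared
norm $\#W\cdot\#T_{k+c}$. They vanish at singular elements, and the regular
elements form the free $W$-orbits of the $t_\lambda$. Thus
$$\sum_{\lambda\in\Lambda^*_k}|J(t_\lambda)|^2\,\chi_\mu(t_\lambda)^*\,
\chi_{\mu'}(t_\lambda)=\#T_{k+c}\;\delta_{\mu,\mu'}.$$
Multiplying \eqref{char} by $|J(t_\lambda)|^2\chi_\mu(t_\lambda)^*$ and summing
over $\lambda$ gives the theorem. \qed

\appendix
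\section{Symplectic cutting}\label{app}

We prove Proposition \ref{model}, using the non-abelian version
\cite{Wo}, \cite[Section 6]{Me98} of Lerman's construction \cite{Le}. It may be
stated as follows. Let $\Psi$ be the moment map of $Y$ followed by the
projection to the positive Weyl chamber of $H$. Let $Q$ be the subset of the
chamber defined by finitely many inequalities $\la\xi,v_j\ra\le r_j$, with
$v_j$ lattice vectors and $r_j\in\Z$. Assume that $\Psi^{-1}(Q)$ is compact,
and that for each $\xi\in Q$ the vectors $v_j$ for which equality holds satisfy
two conditions:
\begin{enumerate}
\item[(i)] They are linearly independent and central in $\h_\xi$.
\item[(ii)] The functions $\la\Psi,v_j\ra$, which by (i) are smooth near
$\Psi^{-1}(\xi)$, have independent differentials along $\Psi^{-1}(\xi)$.
\end{enumerate}
Then the cut space is a compact pre-quantized Hamiltonian $H$-orbifold with
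moment image $H\cdot(Q\cap\Psi(Y))$. It agrees with $Y$ over the set where all
the inequalities are strict.

It remains to choose $Q$. Let $\alpha_i$ be the simple roots of $H$, let $v_i$
be the dual basis of fundamental coweights in $[\h,\h]$, and let $z_j$ be a
lattice basis of the center of $\h$. Pick a small regular dominant element
$\gamma$ in the span of the roots, and numbers $a_j<\la x,z_j\ra<b_j$ close to
$\la x,z_j\ra$. The inequalities
$$\la\xi,v_i\ra\le\la\gamma,v_i\ra,\qquad a_j\le\la\xi,z_j\ra\le b_j$$
define a small compact neighborhood $Q$ of $x$ in the chamber, and all of them
are strict at $x$. By properness, $\Psi^{-1}(Q)$ is compact.

Suppose that $\xi\in Q$ and $\la\xi,v_i\ra=\la\gamma,v_i\ra$. Then the
semisimple part of $\xi$ is $\gamma-\sum_{j\ne i}e_j\alpha_j$ with all
$e_j\ge0$, so that
$\la\xi,\alpha_i^\vee\ra\ge\la\gamma,\alpha_i^\vee\ra>0$. The roots of $\h_\xi$
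are therefore combinations of the $\alpha_j$ with $j\ne i$, and $v_i$ is
central in $\h_\xi$. This gives (i). By Sard's theorem and compactness, (ii)
holds for an open dense set of parameters $(\gamma,a_j,b_j)$. Choose rational
parameters in this set, and multiply each inequality by a positive integer to
clear denominators. \qed

\end{document}
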